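# The effect of pinning on the static and polaron distortions of manganite films

Claude

*Autonomous unpublished manuscript*

**Abstract**

The width $\sigma^2$ of the Mn-O pair distribution function is calculated for a three-dimensional double exchange model with Jahn-Teller coupling, quantum phonons and random strain. When the polarons are pinned, $\sigma^2$ is the sum of three explicit contributions: static, phonon and magnetic. The formula is exact through second order in the hopping. The magnetic contribution is the double exchange energy per Mn ion multiplied by $2/(3K)$, where $K$ is the lattice stiffness. Increasing the strain raises the static distortion and lowers the full polaron distortion, which is the trend seen in incompletely annealed La$_{0.67}$Ca$_{0.33}$MnO$_3$ films. For an as-deposited film, a mean-field estimate gives a magnetic contribution of $(3\text{–}5)\times10^{-4}$ Å$^2$; the polaron term inferred from published data is about $2\times10^{-4}$ Å$^2$. We also show, for any hopping amplitude, that the dynamic distortion falls inversely with strong disorder and cannot fall faster. It can be much larger than the polaron term extracted from XAFS.

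Keywords: CMR, XAFS, polaron, disorder, annealing

## I. Introduction

Ferromagnetism in the doped manganites is usually traced to double exchange (DE) [1,2], in which an $e_g$ electron hops most easily between Mn ions with parallel core spins. DE alone gives too small a magnetoresistance (MR) [3]. Models of colossal magnetoresistance (CMR) therefore couple the electron strongly to the Mn-O bonds [4,5], so that polarons form above the Curie temperature $T_c$ and dissolve below it.

X-ray Absorption Fine Structure (XAFS) follows this process through the variance $\sigma^2$ of the Mn-O bond length. The distortion removed on cooling is closely correlated with the magnetization [6,7], and is reduced in ferromagnetic insulators [8]. These relations are empirical.

Cao *et al.* [9] applied the method to La$_{0.67}$Ca$_{0.33}$MnO$_3$ films and divided $\sigma^2$ into static, phonon and polaron terms. Lowering the annealing temperature increased the static term and reduced the polaron term. Their as-deposited film kept about half of its magnetization and had the largest MR, but only about 5% of the polaron term remained. They attributed this to pinning by disorder. The size of the remainder was not explained.

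Two theoretical results are close to this problem. Monte Carlo calculations with classical phonons show that disorder allows lattice distortions to survive in the ferromagnetic state [10]. Ramakrishnan *et al.* [11] showed that localized polarons still couple the spins ferromagnetically through virtual hopping. We use their mechanism, and calculate its effect on $\sigma^2$ with control of the errors in an infinite disordered lattice. The result resembles exchange striction [12]. However, it concerns the variance of the bond length instead of the mean, and its coefficient contains only the stiffness. We have not found this relation in earlier work. No new measurements are reported.

The model is defined in Sec. II, and the relation between distortion and magnetic order is derived in Sec. III. In Sec. IV we obtain the dependence on disorder and compare it with the film data. Sec. V contains the conclusions.

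## II. Model and Definitions

We consider $N$ Mn sites on a periodic cubic lattice with $(1-x)N$ electrons, $0<x<1$. A site is empty or holds one electron in one of two $e_g$ orbitals. The core spins are classical unit vectors $\mathbf s_i$, and the Hund coupling is infinite. The changes in Mn-O bond length along the three axes are combined orthogonally into a breathing mode $Q_{i0}$ and a Jahn-Teller doublet $Q_{i\perp}$. The Hamiltonian is of the type used in Ref. 4, with random forces added:

$$H=\sum_i\Big[\frac{|P_i|^2}{2m}+\frac K2|Q_i|^2-Q_i\cdot(O_i+h_i)\Big]+H_t+H_s .\tag{1}$$

Here $O_i=\big(g_0(n_i-1+x),\,g\tau_i^z,\,g\tau_i^x\big)$, where $n_i$ is the occupancy, the $\tau_i$ are orbital Pauli matrices and $g>0$. We write $G=g_0^2+g^2$.

The term $H_t$ moves an electron between the two orbitals that point along a bond, with an amplitude of modulus $t[(1+\mathbf s_i\cdot\mathbf s_j)/2]^{1/2}$. Superexchange and the field enter through

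$$H_s=J_{AF}\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j-\mu\mathbf B\cdot\sum_i\mathbf s_i .$$

The forces $h_i$ represent the strain from defects. Their components are independent Gaussian variables with zero mean and rms value $W>0$. Annealing corresponds to a decrease of $W$.

XAFS is a fast probe, and measures the equal-time variance

$$\sigma^2=\frac1{3N}\sum_i\overline{\langle|Q_i|^2\rangle},\tag{2}$$

where the bar is the disorder average and $N\to\infty$. The mean bond length does not shift, because $K\sum_i\langle Q_{i0}\rangle=\sum_ih_{i0}$.

Without coupling or disorder, $\sigma^2$ reduces to

$$\sigma_T^2=\frac{\epsilon(\Omega)}K,\qquad \epsilon(\omega)=\frac{\hbar\omega}2\coth\frac{\beta\hbar\omega}2,$$

with $\Omega^2=K/m$ and $\beta=1/k_BT$. As in Ref. 9, $\sigma^2_{static}$ is the low-temperature value of $\sigma^2-\sigma_T^2$. The full polaron distortion $\sigma^2_{FP}$ is the further increase of this difference on warming into the paramagnetic state.

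By the *pinned limit* we mean $t\to0$ at fixed $g_0$, $g$, $K$, $W$ and $x$, with $k_BT$, $\hbar\Omega$, $J_{AF}$ and $\mu B$ held at fixed multiples of $t^2$. The limit $N\to\infty$ is taken first. This describes the ordering $k_BT,\hbar\Omega\ll t\ll G/K$, while keeping the phonons quantum mechanical and $T$ comparable to $T_c$.

We rank the sites by

$$\xi_i=g_0h_{i0}+g|h_{i\perp}| .$$

Let $n_i^*=1$ on the $(1-x)N$ sites with the largest $\xi_i$, and $n_i^*=0$ on the others. Let $\xi_F$ separate the two groups. The relaxed distortion at $t=0$ will be $y_i^*/K$, where

$$y^*_{i0}=h_{i0}+g_0(n_i^*-1+x),\qquad y^*_{i\perp}=\big(|h_{i\perp}|+gn_i^*\big)\frac{h_{i\perp}}{|h_{i\perp}|}.$$

Its contribution to the width is

$$\sigma^2_{pin}=\frac{\overline{|y^*|^2}}{3K^2}=\frac{3W^2+2cW+(1-x)(g^2+xg_0^2)}{3K^2},\tag{3}$$

where $c=\overline{n^*\xi}/W$. The constant $c$ is independent of $W$, and is positive because $\overline\xi>0$.

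On an occupied site, the mode that rotates the Jahn-Teller distortion has the reduced frequency $\omega_\perp=\Omega(1+g/|h_\perp|)^{-1/2}$. We define

$$\sigma^2_{ph}=\sigma_T^2+\frac1{3K}\,\overline{n^*[\epsilon(\omega_\perp)-\epsilon(\Omega)]}.\tag{4}$$

Finally, for a bond with $n_i^*=1$ and $n_j^*=0$, we define

$$J_{ij}=\frac{Kt^2}2\cos^2\!\alpha_i\left[\frac{\cos^2\alpha_j}{G+\xi_i-\xi_j}+\frac{\sin^2\alpha_j}{G+\xi_i-\xi_j+2g|h_{j\perp}|}\right].\tag{5}$$

Here $\cos\alpha_i$ is the overlap between the orbital along the bond and the orbital favored by $h_{i\perp}$. If $n_i^*=n_j^*$, we set $J_{ij}=0$. The virtual DE Hamiltonian is

$$H_{DE}=-\sum_{\langle ij\rangle}J_{ij}(1+\mathbf s_i\cdot\mathbf s_j).$$

## III. Magnetization and Local Distortion

Our main result is that, in the pinned limit,

$$\sigma^2=\sigma^2_{pin}+\sigma^2_{ph}+\frac2{3K}\,\frac{\overline{\langle H_{DE}\rangle}}N+o(t^2).\tag{6}$$

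The average of $H_{DE}$ is taken in the Heisenberg model $H_{DE}+H_s$. Eq. (6) holds at every temperature and field, except at a first-order transition of that model. For given values of the other parameters, this excludes at most countably many values of $K$. The rest of this section gives the derivation.

First we express $\sigma^2$ through the free energy $F$. Put $\lambda=1/K$, $Q_i=\lambda y_i$, $p_i=-i\hbar\,\partial/\partial y_i$ and $a=K^2/2m$. Then

$$H=a\sum_i|p_i|^2+\lambda\sum_iw_i(y_i)+H_t+H_s,$$

$$w_i(y)=\tfrac12|y|^2-y\cdot(O_i+h_i)-\nu(n_i-1+x).$$

The terms in $\nu$ sum to zero at the actual electron number, so $\nu$ may be chosen freely. We treat $\lambda$ and $a$ as independent parameters. Since $H$ is linear in both, $F$ is concave in both.

A dilation of the $y_i$ leaves $F$ unchanged. This gives the virial identity

$$2a\sum_i\langle|p_i|^2\rangle=\lambda\sum_i\big\langle|y_i|^2-y_i\cdot(O_i+h_i)\big\rangle,$$

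and hence

$$\sigma^2=\frac{2\lambda}{3N}\,(2a\,\partial_a-\lambda\,\partial_\lambda)\overline F.\tag{7}$$

We will show that

$$\overline F/N=-\tfrac12\lambda\,\overline{|y^*|^2}+f_{vib}+f_{spin}+o(t^2).\tag{8}$$

Here $f_{vib}$ is the average free energy of three oscillators per site. Their frequencies are $(\Omega,\Omega,\Omega)$ on empty sites and $(\Omega,\Omega,\omega_\perp)$ on occupied sites. The term $f_{spin}$ is the free energy per site of $H_{DE}+H_s$; its infinite-volume limit exists because the couplings are bounded and local. Both terms are exactly proportional to $t^2$.

Eq. (8) may be differentiated. Subtract its first term, which is linear in $\lambda$, and divide by $t^2$. What remains is concave in $\lambda$ and in $a/t^4$. Its derivatives therefore lie between difference quotients, and converge wherever the limit is differentiable. The only possible exceptions come from $f_{spin}$, which is concave in the overall strength of $H_{DE}$ and so has at most countably many kinks.

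The frequencies scale as $(a\lambda)^{1/2}$, so the operator in parentheses in Eq. (7) turns $f_{vib}$ into half the vibrational energy. Since $J_{ij}\propto1/\lambda$, it turns $f_{spin}$ into $\overline{\langle H_{DE}\rangle}/N$. Thus Eq. (8) implies Eq. (6).

To establish Eq. (8), we begin with a single site. Below, $C$ denotes constants independent of $N$, $t$ and the configurations of $h$, $y$ and $\mathbf s$. We choose

$$\nu=-\xi_F-\tfrac12g^2-(x-\tfrac12)g_0^2 .$$

Let $u_i(y)$ be the lowest eigenvalue of the $3\times3$ matrix $w_i(y)$. Minimizing its empty and occupied branches separately shows that the empty minimum exceeds the occupied one by $\xi_i-\xi_F$. The global minimum $u_i^*$ is therefore at $y_i^*$, and

$$\sum_iu_i^*=-\tfrac12\sum_i|y_i^*|^2 .$$

The minimum is unique when $\xi_i\ne\xi_F$ and $h_{i\perp}\ne0$. Its curvatures are all 1, except for the rotational mode of an occupied site, which has $|h_{i\perp}|/(|h_{i\perp}|+g)$. This gives $\omega_\perp$.

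At $y^*$, removing the electron from an occupied site $i$ raises $w_i$ by $G/2+\xi_i-\xi_F$. Adding an electron to an empty site $j$ raises $w_j$ by $G/2+\xi_F-\xi_j$ for the lower orbital, and by a further $2g|h_{j\perp}|$ for the upper one. The sums of these energies are the denominators in Eq. (5).

We also need to know when the gap $\gamma_i(y)$ above $u_i(y)$ can be small. Take the two lowest eigenvectors at $y$, each being the empty state or a real orbital. With an eigenvector held fixed, its energy is a parabola of unit curvature, centered at $h_i+\langle O_i\rangle$, with a minimum no lower than $u_i^*$. The two centers are at least $g$ apart, so $y$ is at least $g/2$ from one of them. Hence

$$u_i(y)+\gamma_i(y)\ge u_i^*+g^2/8 .\tag{9}$$

We call a site regular if $\gamma_i\ge g^2/16$. By Eq. (9), an irregular site has $u_i-u_i^*\ge g^2/16$. Eq. (9) also gives $\gamma_i(y_i^*)\ge g^2/8$. Apart from a multiple of the identity, $w_i$ has a bounded slope in $y$. There is therefore a ball of fixed radius around $y_i^*$ in which the site is regular, and its ground state varies smoothly and has charge $n_i^*$.

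Next we treat the electrons at fixed $y$ and $\mathbf s$, with $H_e=\lambda\sum_iw_i+H_t$. Let $F_e(y,\mathbf s)$ be their free energy, with the trace taken over all fillings. If there are $N'$ irregular sites, we delete the bonds that touch them. This changes $H_e$ by at most $6tN'$ in norm. Each isolated site has a free energy of at least $\lambda u_i-k_BT\ln3$.

On the regular sites we use a local Schrieffer-Wolff transformation [13]. Let $H_0=\lambda\sum_i(w_i-u_i)$, let $|0\rangle$ be its ground state, and let $\Pi_i$ project onto the ground state of site $i$. For a bond $b=\langle ij\rangle$, let $V_b$ be the hopping term and $\Pi_b=\Pi_i\Pi_j$. Let $R_b$ be the inverse of the two-site part of $H_0$ on the range of $1-\Pi_b$. Hopping changes the site charges, so $\Pi_bV_b\Pi_b=0$. With $V=\sum_bV_b$ and

$$S=\sum_b(R_bV_b\Pi_b-\Pi_bV_bR_b),$$

we have $[S,H_0]=-\sum_b(V_b\Pi_b+\Pi_bV_b)$. Taylor's formula gives

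$$e^S(H_0+V)e^{-S}=H_0+\sum_b(1-\Pi_b)V_b(1-\Pi_b)+Y+\mathcal R,$$

where $Y=[S,V]+\frac12[S,[S,H_0]]$. The remainder is bounded by the norms of $[S,[S,V]]$ and $[S,[S,[S,H_0]]]$. These contain $O(N)$ local terms of order $t^3$, so $\|\mathcal R\|\le Ct^3N$.

The sum over $b$ is bounded below by $-6t\sum_i(1-\Pi_i)$. The operator $Y$ consists of $O(N)$ Hermitian terms $Y_X$ of norm at most $Ct^2$, each acting on a set $X$ of at most three sites. Put $\Pi_X=\prod_{i\in X}\Pi_i$. In a normalized state $\psi$ with $\|(1-\Pi_X)\psi\|=q$, the expectation of $Y_X$ differs from $\langle0|Y_X|0\rangle$ by at most $Ct^2q$. Since $2t^2q\le t^3+tq^2$, we obtain

$$e^S(H_0+V)e^{-S}\ge E_2-Ct^3N+\Big(\frac{\lambda g^2}{16}-Ct\Big)\sum_i(1-\Pi_i),\tag{10}$$

where

$$E_2=\langle0|Y|0\rangle=-\sum_b\langle0|V_bR_bV_b|0\rangle .$$

Different bonds give no cross terms in $E_2$, because they create different charge configurations. The last term of Eq. (10) keeps a gap of order one, so excited electronic states contribute an exponentially small amount to $F_e$.

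At $y=y^*$, $E_2$ equals $H_{DE}$. Each bond term of $E_2$ is bounded by $Ct^2$ everywhere, and has a slope of at most $Ct^2$ inside the balls. Thus

$$|E_2-H_{DE}|\le Ct^2\sum_id_i,\qquad d_i=\min(1,|y_i-y_i^*|).$$

We also have $N'\le C\sum_i(u_i-u_i^*)$. Writing $E^*=\lambda\sum_iu_i^*+H_{DE}$, we find

$$F_e\ge E^*-Ct^3N+\sum_i\big[(\lambda-Ct)(u_i-u_i^*)-Ct^2d_i\big].\tag{11}$$

When every $y_i$ is in its ball, the state $\Phi=e^{-S}|0\rangle$ has the correct electron number and satisfies

$$\langle\Phi|H_e|\Phi\rangle\le E^*+Ct^3N+\sum_i\big[\lambda(u_i-u_i^*)+Ct^2d_i\big].\tag{12}$$

Only one factor of $|0\rangle$ and six terms of $S$ depend on $y_i$. Since $S$ is anti-Hermitian, $\|\partial\Phi/\partial y_i\|\le C$.

Now we restore the motion of the lattice. For an upper bound on the partition function $Z$, we include all fillings and apply the Trotter formula with $L$ steps. The kinetic kernels are positive, and Hölder's inequality gives

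$$\Big|\mathrm{Tr}\prod_{l=1}^Le^{-\beta H_e(y^{(l)})/L}\Big|\le\exp\Big[-\frac\beta L\sum_lF_e(y^{(l)},\mathbf s)\Big].$$

So $Z$ can only increase when the electrons are replaced by the scalar potential $F_e$. This is the finite-temperature form of the Born-Oppenheimer bound [14]. Inserting Eq. (11) then separates the spins from the lattice, and the sites from each other.

For a lower bound on $Z$, we keep only states $\psi(y)\Phi(y,\mathbf s)$ with $\psi$ vanishing outside the balls. They satisfy

$$\|\partial_i(\psi\Phi)\|^2\le(1+t)|\partial_i\psi|^2+C|\psi|^2/t .$$

The last term costs an energy $C\hbar^2aN/t=O(t^3N)$. The min-max principle and Eq. (12) again give a product. Together, the two bounds read

$$e^{-C\beta t^3N}\prod_iz_i^-\le\frac{Z\,e^{\beta\lambda\sum_iu_i^*}}{Z_{spin}}\le e^{C\beta t^3N}\prod_iz_i^+ ,\tag{13}$$

where $Z_{spin}$ is the partition function of $H_{DE}+H_s$, and

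$$z_i^+=\mathrm{Tr}\,e^{-\beta[a|p|^2+(\lambda-Ct)(u_i-u_i^*)-Ct^2d_i]},$$

$$z_i^-=\mathrm{Tr}_{ball}\,e^{-\beta[(1+t)a|p|^2+\lambda(u_i-u_i^*)+Ct^2d_i]}.$$

To evaluate these traces, put $y-y_i^*=tv$. The coefficient of the kinetic term in the exponent tends to a constant. The potential tends to its harmonic approximation, and $\beta t^2d_i$ is bounded and tends to zero. For almost every $h_i$, the function $(u_i-u_i^*)/t^2$ is bounded below by a fixed positive multiple of $|v|^2$. By the Feynman-Kac formula [15] and dominated convergence, both traces tend to

$$\prod_\omega\big[2\sinh(\beta\hbar\omega/2)\big]^{-1},$$

where the product runs over the three frequencies of the site.

Finally, this limit must be averaged over $h_i$. Since $u_i-u_i^*\le|y-y_i^*|^2/2$, a trial function of width $t$ gives $z_i^-\ge1/C$. The Golden-Thompson inequality [15] bounds $z_i^+$ by its classical phase-space integral, which we estimate one branch at a time. The empty branch is Gaussian. In polar coordinates $(\rho,\varphi)$ for $y_\perp$, the occupied branch lies above its own minimum by

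$$\tfrac12(y_0-h_0-xg_0)^2+\tfrac12(\rho-g-|h_\perp|)^2+\rho|h_\perp|(1-\cos\varphi).$$

The angular integral is at most $Ct(\rho|h_\perp|)^{-1/2}$, and the other two integrals then give

$$z_i^+\le C\,(1+1/|h_{i\perp}|)^{1/2}.$$

The logarithm of this bound has a finite Gaussian average. As $N\to\infty$, $\xi_F$ tends to a fixed quantile of $\xi$, and sums over sites become averages over $h$. Dominated convergence applied to the logarithm of Eq. (13) now gives Eq. (8). This completes the derivation of Eq. (6).

## IV. XAFS Analysis and Discussion

Eq. (6) shows that spin order removes the distortion

$$\Delta\sigma^2=\frac2{3KN}\sum_{\langle ij\rangle}\overline{J_{ij}\langle\mathbf s_i\cdot\mathbf s_j\rangle},\tag{14}$$

measured from the state with uncorrelated spins. The elastic energy released per Mn ion, $\frac32K\Delta\sigma^2$, is therefore equal to the DE energy gained. The relevant magnetic variable is the nearest-neighbor spin correlation.

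The full magnetic term $\sigma^2_{mag}$ is the value of Eq. (14) for aligned spins. There are $3N$ bonds, and a fraction $2x(1-x)$ of them join an electron to a hole. The directions of the $h_{i\perp}$ are uniform and independent of the denominators in Eq. (5), so each angular factor averages to $1/4$. Hence

$$\sigma^2_{mag}=\frac{x(1-x)t^2}2\;\overline{\Big(\frac1{G+W\zeta}+\frac1{G+W\zeta'}\Big)},\tag{15}$$

where $\zeta=(\xi_i-\xi_j)/W$ and $\zeta'=\zeta+2g|h_{j\perp}|/W$. The average is over electron-hole bonds. Both variables are positive, and their distributions do not depend on $W$.

Eqs. (3) and (15) give an explicit form for the opposite trends found in Ref. 9. The static distortion, which is $\sigma^2_{pin}$ to leading order, increases strictly with $W$. The magnetic term decreases strictly from $x(1-x)t^2/G$ to zero. At large $W$,

$$\sigma^2_{mag}\,\sigma_{pin}\to\frac{x(1-x)t^2}{2K}\,\overline{(1/\zeta+1/\zeta')}.$$

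This average is finite, because $\zeta$ is the sum of two independent positive variables with bounded densities.

The subtraction used in XAFS also assigns part of Eq. (4) to $\sigma^2_{FP}$. Between temperatures $T_1<T_2$, this part is

$$\frac1{3K}\int_{T_1}^{T_2}\overline{n^*\big[\mathcal C(\omega_\perp)-\mathcal C(\Omega)\big]}\,dT,\tag{16}$$

where $\mathcal C=\partial\epsilon/\partial T$ is the Einstein heat capacity. It is positive and smaller than $(1-x)k_B(T_2-T_1)/3K$. It also decreases with $W$, because $\omega_\perp$ rises with $W$ and $\mathcal C$ falls with frequency. Disorder thus reduces both parts of the full polaron distortion.

Cao *et al.* suggested that annealing converts static distortions into dynamic ones. This can be examined for any $t$, without taking the pinned limit. Let a bar now include the average over the $3N$ modes, and write

$$\sigma^2=\sigma_T^2+\overline{\langle Q\rangle^2}+\sigma^2_{dyn}.$$

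The second term is the frozen distortion, and the third is the excess fluctuation.

Because the coupling is linear, the connected Matsubara correlation of a mode is exactly $D+D^2\Gamma(\omega_n)$. Here $D=1/(K+m\omega_n^2)$, $\omega_n=2\pi nk_BT/\hbar$, and $\Gamma$ is the connected correlation of the corresponding component of $O$. The spectral representation gives $0\le\Gamma(\omega_n)\le\Gamma(0)$. Summing over $n$, with $\chi=\overline{\Gamma(0)}/K^2$, gives

$$k_BT\chi\le\sigma^2_{dyn}\le\kappa\,k_BT\chi,\qquad\kappa=\sum_{n=-\infty}^{\infty}\big(1+\omega_n^2/\Omega^2\big)^{-2}.\tag{17}$$

For $\hbar\Omega/k_B=950$ K and $T=300$ K, $\kappa=1.09$.

We next integrate by parts in the Gaussian forces, following the idea used by Schwartz and Soffer [16] for random-field magnets. With $\hat h=h/W$, this gives $W\chi=\overline{\hat h\langle O\rangle}/K$.

Now shift $Q_i$ by $h_i/K$ and drop the resulting constant. The only dependence of $H$ on $W$ is then the term $-(W/K)\sum_i\hat h_i\cdot O_i$. The shifted free energy $\tilde F$ is concave in $W$, and its mean slope is $-3NW\chi$. Therefore $W\chi$ never decreases with $W$.

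At the given filling, the largest eigenvalue of $\sum_i\hat h_i\cdot O_i$ is obtained by occupying the sites with $n_i^*=1$. Its mean is $cN$, so $W\chi\le c/3K$. Using this eigenvector in a trial state shows that the mean of $\tilde F(W)-\tilde F(0)$ is at most $-cNW/K+CN$, with $C$ independent of $W$. By concavity, $W\chi\to c/3K$ as $W\to\infty$.

Combining these facts with Eq. (17), we find that for any hopping and field, and any $W_1<W_2$,

$$\frac{W_1}{\kappa W_2}\,\sigma^2_{dyn}(W_1)\le\sigma^2_{dyn}(W_2)\le\kappa\,\frac{c\,k_BT}{3KW_2}.\tag{18}$$

Up to the factor $\kappa$, the dynamic distortion falls as $1/W$ at strong disorder and can never fall faster. If $\sigma^2_{FP}$ were this dynamic part, its twentyfold increase on annealing would require $W$ to drop by a factor of at least 18.

In general the two quantities are different. In the pinned limit, differentiating Eq. (8) by concavity gives $W\chi\to c/3K$ for every $W$. Then $\sigma^2_{dyn}$ is at least $c\,k_BT/3KW$ to leading order. For small $W$, this exceeds Eqs. (15) and (16) by an arbitrarily large factor. The frozen distortion falls on warming by almost as much as the dynamic distortion rises, and XAFS sees only their sum. A small $\sigma^2_{FP}$ therefore does not show that the distortions are immobile.

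We now compare Eq. (14) with the films. This comparison is an estimate, and is not part of the derivation. In mean-field theory, with superexchange neglected, ordering releases $\frac32k_BT_c$ per ferromagnetic Mn ion. For a ferromagnetic fraction $\phi$, Eq. (14) becomes

$$\sigma^2_{mag}\approx\phi\,k_BT_c/K .\tag{19}$$

Each axis contains two Mn-O bonds, so the spring constant of 7.36 eV/Å$^2$ in Ref. 17 gives $K\approx15$ eV/Å$^2$. Alternatively, the zero-point width $\sigma\approx0.04$ Å [9] and the oxygen mass $m_O$ give $K=\hbar^2/4m_O\sigma^4\approx25$ eV/Å$^2$. We use this range in Table I.

For the experimental values, we use the finding that the fully annealed film behaves like a 30% Ca powder [9]. The slopes and breakpoint tabulated for that composition in Ref. 8 give a total removed distortion of $4.8\times10^{-3}$ Å$^2$. The as-deposited value is taken as 5% of this [9], and is only approximate.

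**Table I.** The pinned-polaron estimate and the polaron distortion inferred from Refs. 8 and 9.

| sample | As-deposited | Annealed 1200 K |
|---|---|---|
| $T_c$ (K) | 164 | 257 |
| $\phi$ | 0.5 | 1 |
| Eq. (19) ($10^{-3}$ Å$^2$) | 0.3–0.5 | 0.9–1.5 |
| inferred $\sigma^2_{FP}$ ($10^{-3}$ Å$^2$) | ~0.2 | ~4.8 |

For the as-deposited film, the estimate agrees to within about a factor of two, with no fitted parameter. Eq. (16) could add up to $4\times10^{-4}$ Å$^2$, so only the order of magnitude is tested. The annealed film exceeds the estimate by a factor of three to five, as expected for a sample whose polarons dissolve in the metallic state. The insulating 16% Ca powder of Ref. 8 lies between these cases. A cleaner test would vary the field at fixed temperature, since only the magnetic term of Eq. (6) then changes.

This gives a different reading of the as-deposited film. Its remaining polaron term need not come from a small unpinned volume. In Eq. (14) it is shared among all the electron-hole bonds. Moreover, a change of $2\times10^{-4}$ Å$^2$ corresponds to 5–8 meV per Mn ion, which is comparable to $k_BT$ at 70 K, where the MR is largest. The small XAFS signal does not by itself require an additional transport mechanism. We have not calculated the MR, and percolation may still be important.

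There are several limitations. The model has independent octahedra and classical spins, and it omits the change in oxygen content on annealing. The inequalities that define the pinned limit are only moderately well satisfied in real manganites. Eq. (6) does not describe the crossover to the annealed metal, although Eq. (18) remains valid there.

## V. Conclusion

For pinned polarons, the division of $\sigma^2$ into static, phonon and polaron terms follows from a microscopic model, and each term can be calculated. The distortion removed by magnetic order is the DE energy multiplied by $2/(3K)$. Disorder increases the static term and decreases the full polaron term, and the predicted remainder has the order of magnitude found in the as-deposited film. The dynamic distortion is a separate quantity. It is suppressed no faster than the inverse of the disorder, and can remain large when the temperature dependence seen by XAFS has almost disappeared.
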